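# Limit laws for the capacity of the range on groups of growth degree 3, 4 and 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mrazović, Sandrić and Šebek proved a central limit theorem for the capacity of the range of a random walk on a group of growth degree $d\ge6$. They conjectured that the mean has order $n/\log n$ when $d=4$. We determine the limit law in all remaining transient cases. For $d=4$ we prove the conjecture, with the exact constant and almost sure convergence, and obtain non-Gaussian fluctuations of order $n/\log^2n$. For $d=5$ we prove a functional central limit theorem and a law of the iterated logarithm, with a formula for the variance. For $d=3$ the limit is the capacity of a Brownian path.

## 1. Introduction

Let $\mathsf G$ be a finitely generated group with identity $e$. Let $\mu$ be a symmetric probability measure whose support is finite and generates $\mathsf G$. Let $S_n=\xi_1\cdots\xi_n$, where the $\xi_i$ are independent with law $\mu$. Write $p_n$ for the law of $S_n$, $P$ for the transition operator, $G=\sum_np_n$, and $G(x,y)=G(x^{-1}y)$. The group has *degree* $d$ if balls of radius $r$ have size $\asymp r^d$.

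For finite $A\subset\mathsf G$, with first return time $\tau_A^+$, put
$$\mathsf e_A(x)=\mathbf 1_A(x)\,\mathbf P_x(\tau_A^+=\infty),\qquad \operatorname{Cap}(A)=\sum_x\mathsf e_A(x).$$
We study $C_n=\operatorname{Cap}\{S_1,\dots,S_n\}$. Including $S_0$ changes $C_n$ by at most $1$. Throughout, $\overline Y=Y-\mathbf EY$.

### Known results

*General groups.* For simple random walk, Mrazović, Sandrić and Šebek [MSS] proved that $C_n/n$ converges almost surely to a constant $\gamma$, which is positive exactly when $d\ge5$. For $6\le d\le\infty$ they proved a central limit theorem with scaling $\sqrt n$. They also showed that $\mathbf EC_n\asymp\sqrt n$ for $d=3$, and that $n/\log n\lesssim\mathbf EC_n=o(n)$ for $d=4$. They conjectured $\mathbf EC_n\asymp n/\log n$ for $d=4$, singling out the discrete Heisenberg group.

*Lattices.* For simple random walk on $\mathbb Z^d$, the limit law is due to Chang [Ch] for $d=3$, and to Asselah, Schapira and Sousi for $d\ge6$ [ASS1] and $d=4$ [ASS2]. For symmetric irreducible walks on $\mathbb Z^5$ with five moments, Schapira [Sc] proved that $\operatorname{Var}C_n\sim\sigma^2n\log n$ for some $\sigma>0$, together with a central limit theorem. Dembo and Okada [DO] proved laws of the iterated logarithm on $\mathbb Z^d$ and suggested extending them to groups. Moderate deviations on $\mathbb Z^4$ and $\mathbb Z^5$ are treated in [AO, AP].

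### New results

Let $\mathbb H=\mathbb R^2\times\mathbb R$ be the Heisenberg group, with product
$$(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12(v_1v_2'-v_2v_1')\big).$$
A group of degree $3$, $4$ or $5$ has a finite-index subgroup that is a lattice in a Lie group $\mathbb L$ from the following list (see Lemma 3):
$$\mathbb R^3\quad(d=3),\qquad \mathbb R^4\text{ or }\mathbb H\quad(d=4),\qquad \mathbb R^5\text{ or }\mathbb H\times\mathbb R\quad(d=5).$$

Let $B$ be standard Brownian motion on $\mathbb L$. On $\mathbb H$, this is a standard planar Brownian motion together with its Lévy area. Let $h_t$ be the continuous, strictly positive density of $B_t$, with Haar measure $du$ normalised so that $h_1(e)=1$. Put $g=\int_0^\infty h_t\,dt$. When $d=5$, also put
$$g_2=\int_0^\infty t\,h_t\,dt,\qquad g_3=\int_0^\infty\frac{t^2}2\big(h_t-h_t(e)\big)dt,\qquad \beta=\mathbf E\big[(g_2^2+g\,g_3)(B_1)\big].$$
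These objects depend only on $\mathbb L$.

Finally, let $q_n$ be the $n$-th convolution power of $(\delta_e+\mu)/2$, and set
$$\kappa=\lim_{n\to\infty}n^{d/2}q_{2n}(e)\in(0,\infty).$$

**Theorem 1.**

**(a)** Let $d=3$. Then $C_n/\sqrt n\to\kappa^{-1}\operatorname{cap}(B[0,1])$ in law and with all moments. Here $1/\operatorname{cap}(F)$ is the infimum of $\iint g(u-v)\,\nu(du)\nu(dv)$ over probability measures $\nu$ on $F$. The limit is nonconstant and non-Gaussian.

**(b)** Let $d=4$. Then
$$\frac{\log n}{n}\,C_n\to\frac1{2\kappa}\qquad\text{almost surely and in every }L^p,\ p<\infty.$$
Moreover, in law and with second moments,
$$\frac{\log^2n}{n}\,\overline C_n\to-\frac{\Gamma}{2\kappa},\qquad \Gamma=\iint_{0<s<t<1}\overline{g(B_s^{-1}B_t)}\,ds\,dt .$$
The renormalised integral $\Gamma$, defined in Section 6, is nonconstant and non-Gaussian.

**(c)** Let $d=5$ and $\gamma=\lim\mathbf EC_n/n$. Then
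$$\operatorname{Var}C_n\sim\sigma^2n\log n,\qquad \sigma^2=8\beta\kappa^2\gamma^4>0.$$
The process $\big((C_{\lfloor nt\rfloor}-\gamma nt)/(\sigma\sqrt{n\log n})\big)_{t\in[0,1]}$ converges in law to standard real Brownian motion. Almost surely, for both signs,
$$\limsup_{n\to\infty}\frac{\pm(C_n-\gamma n)}{\sqrt{2n\log n\,\log\log n}}=\sigma .$$

Together with [MSS], this determines the limit law for simple random walk on every finitely generated group. In the transient case, the limit is Gaussian exactly when $d\ge5$.

**Examples.** For the discrete Heisenberg group with its four standard generators, the coordinates in which a step has identity horizontal covariance give a lattice of covolume $4$. The Lebesgue density of $B_1$ at $e$ is $1/4$, by Lévy's area formula. Hence $\kappa=1$ (see the proof of Lemma 3), and
$$C_n\sim\frac n{2\log n}\quad\text{almost surely.}$$

On $\mathbb Z^d$ with step covariance $\Sigma$, we have $\kappa=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}$. On $\mathbb R^5$, with $r=|u|$,
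$$(g,g_2,g_3)=\sqrt{2\pi}\,(r^{-3},\,r^{-1},\,-r/2),$$
so $\beta=\pi\,\mathbf E|B_1|^{-2}=\pi/3$. For finitely supported steps, Schapira's constant is therefore
$$\sigma^2=\frac{\gamma^4}{12\pi^4\det\Sigma}.$$
To my knowledge this formula is new even for simple random walk on $\mathbb Z^5$.

Parts (b) and (c) follow from a comparison with the Green energy $I_n=\sum_{i,j=1}^nG(S_i,S_j)$. Put
$$L_n=2\sum_{j=0}^n\mathbf EG(S_j),\qquad f_n=\begin{cases}1/L_n,&d=4,\\ \gamma,&d=5.\end{cases}$$

**Theorem 2.** We have
$$\big\|\overline C_n+f_n^2\,\overline I_n\big\|_2\lesssim\begin{cases}n(\log n)^{-17/8},&d=4,\\ \sqrt n,&d=5.\end{cases}$$

The dyadic decomposition used below comes from Le Gall [LG] and [ASS1]. Comparing cross terms with Green energies is the guiding idea of [ASS2] on $\mathbb Z^4$. Here we obtain that comparison from the monotonicity of equilibrium measures, so no sharp non-intersection estimates are needed.

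Implied constants may depend on $\mathsf G$, $\mu$ and the moment exponent. Estimates involving $\log n$ are for large $n$.

## 2. Preliminaries

Assume from now on that $d\in\{3,4,5\}$. Let $|x|$ be the word length with respect to $\operatorname{supp}\mu$, and put $\langle x\rangle=1+|x|$. By [HS, Theorems 2.1 and 5.1], for $n\ge1$ and $s\in\operatorname{supp}\mu$,
$$p_n(x)+q_n(x)+\sqrt n\,|q_n(xs)-q_n(x)|\lesssim n^{-d/2}\exp(-c|x|^2/n),\tag{1}$$
and $q_n(x)\gtrsim n^{-d/2}\exp(-C|x|^2/n)$ for $|x|\le cn$. Since $G=\frac12\sum_nq_n$, summation gives
$$G(x)\asymp\langle x\rangle^{2-d},\quad |G(xs)-G(x)|\lesssim\langle x\rangle^{1-d},\quad P^jG(x)\lesssim(j+\langle x\rangle^2)^{1-d/2}.\tag{2}$$
From (1) we also get
$$\mathbf E\langle S_j\rangle^{-a}\lesssim_a(1+j)^{-a/2}\quad(0\le a<d),\qquad \big\|\max_{j\le n}|S_j|\big\|_p\lesssim\sqrt n.\tag{3}$$
The last bound follows from $\||S_j|\|_p\lesssim\sqrt j$ by dyadic chaining with $p>2$.

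### The scaling limit

Let $\delta_r$ be the dilation of $\mathbb L$ that multiplies the area coordinate by $r^2$ and all other coordinates by $r$. The next lemma is essentially known; see [Al] for the local limit theorem. We include a proof in the form we need.

**Lemma 3.** There are a group $\mathbb L$ from the list above, a constant $\kappa>0$, and a quasi-isometry $\Phi:\mathsf G\to\mathbb L$ such that the maps $\Phi_n=\delta_{1/\sqrt n}\circ\Phi$ have the following properties.

1. The process $(\Phi_n(S_{\lceil nt\rceil}))_{t\ge0}$ converges in law to $B$, locally uniformly.
2. If $\Phi_n(x_n)^{-1}\Phi_n(y_n)\to u$, then $n^{d/2}q_{\lfloor2nt\rfloor}(x_n^{-1}y_n)\to\kappa h_t(u)$ for every $t>0$.

*Proof.* By the theorems of Gromov and Malcev, $\mathsf G$ has a finite-index subgroup $N$ that is a cocompact lattice in a simply connected nilpotent Lie group $\mathbb L$. The Bass–Guivarc'h formula says that $d=\sum_i ik_i$, where the $k_i$ are the dimensions of the lower central quotients. If $\mathbb L$ is nonabelian, then $k_1\ge2$ and $k_2\ge1$. So $d\le5$ forces $k_2=1$, $k_3=0$ and $k_1\in\{2,3\}$.

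In exponential coordinates the product is $(v+v',z+z'+\frac12\omega(v,v'))$, with $\omega$ alternating. In the abelian case we omit $z$.

Choose $\Phi$ with $\Phi(e)=e$ and $\Phi(ax)=a\Phi(x)$ for all $a\in N$. It is a quasi-isometry for the Carnot–Carathéodory metric. The increment $\Phi(x)^{-1}\Phi(xs)$ depends only on $(Nx,s)$, and its coordinates change sign under $(Nx,s)\mapsto(Nxs,s^{-1})$. They therefore have mean zero for the stationary finite Markov chain $NS_j$.

By solving the Poisson equation for this chain, we can modify $\Phi$ on coset representatives so that the $v$-coordinate $V_j$ of $\Phi(S_j)$ is a martingale with bounded increments. Its asymptotic covariance is nondegenerate. Indeed, a linear form that kills all increments kills the projection of $N$, which spans. Choose coordinates in which this covariance is the identity and $\omega(v,v')=v_1v_2'-v_2v_1'$.

By the ergodic theorem for the finite chain, the $z$-coordinate of $\Phi(S_m)$ is almost surely
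$$\tfrac12\sum_{j\le m}\omega(V_{j-1},V_j-V_{j-1})+o(m).$$
The martingale invariance principle and the convergence theorem for stochastic integrals [KP, Theorem 2.2] now give assertion 1, from any fixed starting point.

For assertion 2, equivariance and passage to subsequences let us assume that $x_n=x$ is fixed. The image under $\Phi_n$ of the lazy walk at time $\lfloor2nt\rfloor$ converges in law to $B_t$. Since $N$ is a cocompact lattice, the image under $\Phi_n$ of $n^{-d/2}$ times counting measure converges vaguely to a Haar measure. Write this measure as $\kappa^{-1}du$.

By (1), the function $y\mapsto n^{d/2}q_{\lfloor2nt\rfloor}(x^{-1}y)$ oscillates by $O_t(\varepsilon+n^{-1/2})$ on the preimage of the $\varepsilon$-ball about $u$. Average over this preimage, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

Taking $x_n=y_n=e$ shows that $\kappa$ is the constant of Section 1. If $u\ne e$ in assertion 2, then $|x_n^{-1}y_n|\asymp\sqrt n$, and dominated convergence using (1) gives
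$$n^{d/2-1}G(x_n,y_n)\to\kappa g(u).\tag{4}$$

When $d=4$, the variables $jG(S_j)$ are uniformly integrable by (3). Hence
$$j\,\mathbf EG(S_j)\to\kappa\,\mathbf Eg(B_1)=\kappa\int_1^\infty h_t(e)\,dt=\kappa.$$
It follows that
$$L_n\sim2\kappa\log n,\qquad 0\le L_n-L_m\lesssim\log(n/m)\quad(1\le m\le n).\tag{5}$$

### Capacity

Write $|\nu|$ for the mass of a measure, and $\mathcal E(\nu,\nu')=\sum_{x,y}\nu(x)G(x,y)\nu'(y)$. This form is positive semidefinite. By the last-exit decomposition, $G\mathsf e_A\le1$, with equality on $A$. Cauchy–Schwarz then gives
$$\operatorname{Cap}(A)\ge|\nu|^2/\mathcal E(\nu,\nu)\quad\text{for every nonzero measure $\nu$ on }A.\tag{6}$$
Directly from the definition,
$$\mathsf e_{A'}\le\mathsf e_A\ \text{ on }A,\qquad\text{whenever }A\subset A'.\tag{7}$$

For arbitrary finite $A,A'$, split $\mathsf e_{A\cup A'}=\alpha+\alpha'$ into its restrictions to $A$ and to $A'\setminus A$. Then
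$$\operatorname{Cap}(A)=\mathcal E(\mathsf e_A,\alpha+\alpha')=|\alpha|+\mathcal E(\mathsf e_A,\alpha'),$$
and likewise for $A'$. Adding the two identities gives a version of the decomposition formula of [ASS2]:
$$\chi(A,A'):=\operatorname{Cap}A+\operatorname{Cap}A'-\operatorname{Cap}(A\cup A')=\mathcal E(\alpha,\mathsf e_{A'})+\mathcal E(\mathsf e_A,\alpha').\tag{8}$$
In particular, $0\le\chi(A,A')\le2\mathcal E(\mathbf 1_A,\mathbf 1_{A'})$.

## 3. Cross terms

For an integer interval $J$, write $S_J=\{S_i:i\in J\}$ and $C_J=\operatorname{Cap}(S_J)$. If $|J|\ge2$, let $J^-$ consist of its first $\lfloor|J|/2\rfloor$ points and let $J^+$ be the rest. Put
$$\chi_J=\chi(S_{J^-},S_{J^+}),\qquad X_J=\sum_{i\in J^-,\,j\in J^+}G(S_i,S_j).$$
Then $0\le\chi_J\le2X_J$.

Split $[1,n]$ repeatedly in this way, and let $\mathcal D_l$ be the set of non-singleton intervals of generation $l\ge0$. There are at most $2^l$ of them, each of length $\asymp n2^{-l}$. Single points have deterministic capacity and energy, so
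$$\overline C_n=-\sum_l\sum_{J\in\mathcal D_l}\overline\chi_J,\qquad \overline I_n=2\sum_l\sum_{J\in\mathcal D_l}\overline X_J.\tag{9}$$

By left invariance, the variables attached to disjoint intervals are independent, and their laws depend only on the lengths. For independent $Y_i$ and $p\ge2$ we use the Marcinkiewicz–Zygmund bound
$$\Big\|\sum_i\overline Y_i\Big\|_p\lesssim\Big(\sum_i\|Y_i\|_p^2\Big)^{1/2}.\tag{10}$$

Now take $J=[1,n]$ and $X=X_J$. For $R=\varepsilon\sqrt n\ge1$, put $G_R=\min(G,R^{2-d})$. Define $X^{\rm near}$ like $X$, with $G-G_R$ in place of $G$. Also put
$$T=\sum_{i\in J^-}\Big(\sum_{j\in J^+}G(S_i,S_j)\Big)^2+\sum_{j\in J^+}\Big(\sum_{i\in J^-}G(S_i,S_j)\Big)^2 .$$

**Lemma 4.** For every $p<\infty$,
$$\|X\|_p\lesssim n^{3-d/2},\qquad \|X^{\rm near}\|_2\lesssim\varepsilon^{1/6}n^{3-d/2}.$$
Moreover, $\mathbf ET\lesssim n$ if $d=4$, and $\mathbf ET\lesssim\log n$ if $d=5$.

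*Proof.* Seen from $S_{\lfloor n/2\rfloor}$, the two halves are pieces of two independent $\mu$-walks. Call these walks $S$ and $S'$, and enlarge all sums to $0\le i,j\le n$. Note that $S_i^{-1}S'_j$ has law $p_{i+j}$.

For an integer $p$, let $\nu$ be the sum of the laws of $(S_{i_1},\dots,S_{i_p})$ over $0\le i_1\le\dots\le i_p\le n$. The kernel $G^{\otimes p}$ is nonnegative and positive semidefinite. It defines a seminorm $\|\cdot\|_*$ that is invariant under coordinate permutations $\pi$. Therefore
$$\mathbf EX^p\le\Big\|\sum_\pi\pi\nu\Big\|_*^2\le p!^2\|\nu\|_*^2\le p!^2\Big(\sum_{i,j\le n}\|P^{i+j}G\|_\infty\Big)^p.$$
The last step uses the Markov property of both walks, since both time sequences in $\|\nu\|_*^2$ are ordered. Now (2) gives the first bound.

The function $G-G_R$ vanishes unless $\langle x\rangle\lesssim R$, so it is $\lesssim R^{1/2}\langle x\rangle^{3/2-d}$. By (3),
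$$\mathbf EX^{\rm near}\lesssim R^{1/2}\sum_{i,j\le n}(1+i+j)^{3/4-d/2}\lesssim\varepsilon^{1/2}n^{3-d/2}.$$
The second bound follows from $\|X^{\rm near}\|_2\le\|X^{\rm near}\|_1^{1/3}\|X\|_4^{2/3}$.

Finally, let $H_n=\sum_{j=0}^nP^jG$. The Markov property gives
$$\mathbf ET\le4\sum_{i,j\le n}\mathbf E(GH_n)(S_{i+j}).$$
By (2), $GH_n\lesssim n^{1/4}\langle x\rangle^{-5/2}$ if $d=4$, and $GH_n\lesssim\langle x\rangle^{-4}$ if $d=5$. Apply (3) and sum. ∎

## 4. Concentration

**Lemma 5.** For every $p<\infty$,
$$\|C_n-nf_n\|_p\lesssim\begin{cases}n(\log n)^{-4/3},&d=4,\\ \sqrt n\log n,&d=5.\end{cases}$$
If $d=5$, then also $\gamma>0$ and $\mathbf EC_n=\gamma n+O(\sqrt n)$.

*Proof for $d=5$.* By (10) and Lemma 4, each generation in (9) has $L^p$ norm $O(\sqrt n)$. Thus $\|\overline C_n\|_p\lesssim\sqrt n\log n$. The limit $\gamma$ exists by subadditivity, and telescoping gives
$$\frac{\mathbf EC_n}n-\gamma=\sum_{l\ge1}\frac{\mathbf E\chi_{[1,2^ln]}}{2^ln}=O(n^{-1/2}).$$
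By (6), Jensen's inequality and (2), $\mathbf EC_n\ge n^2/\mathbf EI_n\gtrsim n$.

*Proof for $d=4$.* We use Lawler's idea [La] that sums of the Green function along the path concentrate. Since $P^jG=p_j*G$, (2) gives, uniformly in $l$ and for $s\in\operatorname{supp}\mu$,
$$|H_l(xs)-H_l(x)|\lesssim\sum_y\langle y\rangle^{-2}\langle y^{-1}x\rangle^{-3}\lesssim\langle x\rangle^{-1}.$$

For $m\le n$, let $W_m=\sum_{j=0}^mG(S_j)$. Its Doob martingale has increments $H_{m-k}(S_k)-PH_{m-k}(S_{k-1})$. By the last display, the sum of their squares is $\lesssim W_m$. Ordering the times gives $\mathbf EW_m^p\le p!\,\|H_m\|_\infty^p\lesssim(\log n)^p$ for integer $p$. Burkholder's inequality therefore yields
$$\|\overline W_m\|_p\lesssim\sqrt{\log n}.$$

Put $U(x)=\sum_{j=1}^nG(x,S_j)$. Call $i\in[1,n]$ *good* if $|U(S_i)/L_n-1|\le(\log n)^{-1/3}$. Suppose $i$ is at distance at least $n/\log^2n$ from both endpoints. Then $\mathbf EU(S_i)=L_n+O(\log\log n)$ by (5). Applying the preceding estimate forwards and backwards from $i$ shows that $i$ is bad with probability $O((\log n)^{-M})$, for every $M$. So the number $N_{\rm bad}$ of bad indices satisfies $\|N_{\rm bad}\|_p\lesssim n/\log^2n$.

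Let $A$ be the set of sites visited at good times. The quantity
$$\sum_x\mathsf e_A(x)U(x)=\sum_{j=1}^nG\mathsf e_A(S_j)$$
lies in $[n-N_{\rm bad},n]$. It also equals $\big(1+O((\log n)^{-1/3})\big)L_n\operatorname{Cap}A$. Since $\operatorname{Cap}A\le C_n\le\operatorname{Cap}A+N_{\rm bad}$, the claim follows. ∎

**The strong law in Theorem 1(b).** Lemma 5 and (5) give convergence in $L^p$. With $p=6$, the Borel–Cantelli lemma gives almost sure convergence along $n=\lfloor\lambda^k\rfloor$, for each $\lambda>1$. Since $C_n$ is nondecreasing, letting $\lambda\downarrow1$ gives convergence along all integers.

## 5. Comparison with the Green energy

By (7), an equilibrium measure gives each short piece of the path at most the capacity of that piece. By Lemma 5, these upper bounds add up to almost exactly the total mass. So nearly all of them are nearly attained, and the measure is almost uniform in time. The next proposition makes this precise.

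**Proposition 6.** For $J=[1,n]$,
$$\|\chi_J-2f_n^2X_J\|_2\lesssim\begin{cases}n(\log n)^{-17/8},&d=4,\\ n^{1/2-1/60},&d=5.\end{cases}$$

*Proof.* Write $f=f_n$ and $R=\varepsilon\sqrt n$, with the following parameters:
$$\begin{array}{llll}
d=4:&\eta=(\log n)^{-1/4},&\varepsilon=(\log n)^{-18},&b=\lfloor n(\log n)^{-40}\rfloor,\\[2pt]
d=5:&\eta=n^{-1/10},&\varepsilon=n^{-1/10},&b=\lfloor n^{1/2}\rfloor.
\end{array}$$
Partition each of $J^-$ and $J^+$ into intervals with lengths in $[b,2b]$, called blocks. Let $\Omega$ be the event that:

- $S_Q$ has diameter at most $\eta R$ for every block $Q$;
- $|C_Q-f|Q||\le\eta f|Q|$ whenever $Q$ is a block or one of $J^-,J^+,J$.

For $d=4$ and $b\le m\le n$, (5) gives $f_m/f_n=1+O(\log\log n/\log n)$. Hence, in both dimensions, (3), Lemma 5 and a union bound give
$$\mathbf P(\Omega^c)\lesssim_M\eta^M\quad\text{for every }M.\tag{11}$$

Work on $\Omega$, and put $A=S_{J^-}$ and $A'=S_{J^+}$. Let $(\nu,\nu')$ be either of the pairs $(\alpha,\mathsf e_{A'})$ and $(\mathsf e_A,\alpha')$ in (8). By (7), $\nu\le\mathsf e_A$ and $\nu'\le\mathsf e_{A'}$. Also $|\alpha|\ge C_J-C_{J^+}$ and $|\alpha'|\ge C_J-C_{J^-}$. In either case, therefore,
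$$|\nu|\ge f|J^-|-2\eta fn,\qquad|\nu'|\ge f|J^+|-2\eta fn.$$

Assign each site of $A$ to the first block of $J^-$ that visits it. This splits $\nu=\sum_Q\nu_Q$, and $\nu_Q\le\mathsf e_{S_Q}$ by (7). For $i\in Q$, set $w_i=|\nu_Q|/(f|Q|)$. Then $0\le w_i\le1+\eta$ and $\sum_i(1-w_i)\le2\eta n$. Consequently
$$\sum_{i\in J^-}(1-w_i)^2\le\sum_{i\in J^-}|1-w_i|\le4\eta n.\tag{12}$$
Define $w'_j$ for $j\in J^+$ from $\nu'$ in the same way. These weights satisfy the same bounds.

By (2), $|G_R(xs)-G_R(x)|\lesssim R^{-1}G_R(x)$ for $s\in\operatorname{supp}\mu$. So the symmetric kernel $G_R(x,y)$ is constant up to a factor $1+O(\eta)$ on $S_Q\times S_{Q'}$, for any two blocks $Q,Q'$. Since $\nu,\nu'\le1$ pointwise,
$$\mathcal E(\nu,\nu')=(1+O(\eta))f^2\sum_{i\in J^-,\,j\in J^+}w_iw'_jG_R(S_i,S_j)+O(X^{\rm near}).$$
Now use $|w_iw'_j-1|\le2|1-w_i|+|1-w'_j|$, Cauchy–Schwarz and (12). Adding the two terms of (8), we obtain on $\Omega$
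$$|\chi_J-2f^2X|\lesssim X^{\rm near}+f^2\big(\eta X+\sqrt{\eta nT}\big).$$
By Lemma 4, the right side has the required $L^2$ norm.

On $\Omega^c$, use $|\chi_J-2f^2X|\lesssim X$. This contributes $O\big(\|X\|_4\,\mathbf P(\Omega^c)^{1/4}\big)$, which is negligible by (11). ∎

**Proof of Theorem 2.** By (9),
$$\overline C_n+f_n^2\overline I_n=-\sum_l\sum_{J\in\mathcal D_l}\overline{(\chi_J-2f_n^2X_J)}.$$

If $d=5$, then by (10) and Proposition 6, generation $l$ has $L^2$ norm $\lesssim\sqrt n\,(n2^{-l})^{-1/60}$. These bounds sum to $O(\sqrt n)$.

If $d=4$ and $2^l\le\log^6n$, then $|f_{|J|}^2-f_n^2|\lesssim\log\log n/\log^3n$ by (5). So generation $l$ has norm $\lesssim2^{-l/2}n(\log n)^{-17/8}$. Each later generation has norm $\lesssim2^{-l/2}n$ by Lemma 4, and these sum to $O(n/\log^3n)$. ∎

## 6. Degree four

We first set up a coupling for $d\in\{3,4\}$. By Skorokhod's theorem, we can realise $B$ and one copy of the walk for each $n$ so that $\Phi_n(S_{\lceil nt\rceil})\to B_t$ uniformly on $[0,1]$, almost surely. Put
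$$F_n(s,t)=n^{d/2-1}G(S_{\lceil ns\rceil},S_{\lceil nt\rceil}),\qquad F(s,t)=\kappa g(B_s^{-1}B_t).$$
For fixed $s\ne t$, (4) gives $F_n(s,t)\to F(s,t)$ almost surely. The sequence is bounded in $L^{3/2}$ by (3), so it also converges in $L^1$. By (2),
$$\mathbf EF_n(s,t)\lesssim\min(n,|t-s|^{-1})^{d/2-1}.$$
Dominated convergence now gives, for $\Delta\subset[0,1]^2$,
$$\mathbf E\iint_\Delta|F_n-F|\to0\qquad\text{whenever}\quad\iint_\Delta|t-s|^{1-d/2}\,ds\,dt<\infty.\tag{13}$$

Let $d=4$. For a dyadic interval $D\subset[0,1]$ with halves $D^\pm$, put
$$Y_D=\iint_{D^-\times D^+}g(B_s^{-1}B_t)\,ds\,dt.$$
Fix $D$ of generation $l$, and let $J\in\mathcal D_l$ be the corresponding discrete interval. By (13), $X_J/n\to\kappa Y_D$ in $L^1$; rounding the endpoints costs only $O_l(\log n/n)$. Lemma 4 upgrades this to convergence in $L^2$ and gives $\|Y_D\|_2\lesssim2^{-l}$.

By independence within each generation, the series
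$$\Gamma:=\sum_{l\ge0}\ \sum_{|D|=2^{-l}}\overline Y_D$$
converges in $L^2$. Generation $l$ of $\overline I_n/n$ has norm $O(2^{-l/2})$, uniformly in $n$. Hence $\overline I_n/n\to2\kappa\Gamma$ in $L^2$. Theorem 2 and (5) give
$$\frac{\log^2n}n\,\overline C_n\to-\frac\Gamma{2\kappa}$$
in $L^2$ in this coupling.

It remains to show that $\Gamma$ is neither constant nor Gaussian. Let $Y=Y_{[0,1]}$. By scaling,
$$\overline Y=\Gamma-\tfrac12(\Gamma'+\Gamma''),$$
where $\Gamma'$ and $\Gamma''$ are copies of $\Gamma$. If $\Gamma$ were constant or Gaussian, $Y$ would therefore have sub-Gaussian tails.

Fix a bounded open neighbourhood $O$ of $e$. By positivity of $h_1$ and continuity of paths, there are $c>0$ and a compact set $O'$ such that
$$\mathbf P\big(uB_1\in O,\ uB[0,1]\subset O'\big)\ge c\quad\text{for all }u\in O.$$
The Markov property gives $\mathbf P(B[0,k]\subset O')\ge c^k$. On this event,
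$$\int_0^{k/2}\!\!\int_{k/2}^kg(B_s^{-1}B_t)\,dt\,ds\ge c'k^2.$$
The integral has the law of $kY$. Thus $\mathbf P(Y\ge c'k)\ge c^k$ for every $k$, which rules out sub-Gaussian tails. This proves Theorem 1(b). ∎

## 7. Degree five

### 7.1 Iterated Green functions

The operator $\Pi=(\mathrm{Id}+P)/2$ is a positive semidefinite contraction on $\ell^2(\mathsf G)$, and
$$\|\Pi^{m/2}(\mathbf 1_x-\mathbf 1_y)\|^2=2\big(q_m(e)-q_m(x^{-1}y)\big).$$
The triangle inequality along a geodesic gives
$$0\le q_m(e)-q_m(x)\le|x|^2\max_{s\in\operatorname{supp}\mu}\big(q_m(e)-q_m(s)\big)\lesssim|x|^2\big(q_m(e)-q_{m+1}(e)\big).$$
By the spectral theorem, $q_m(e)$ is decreasing and convex in $m$. So the right side is $\lesssim|x|^2m^{-7/2}$ for $m\ge1$.

We may therefore define
$$H=\frac14\sum_{m\ge0}(m+1)q_m,\qquad K=\frac18\sum_{m\ge0}\binom{m+2}2\big(q_m-q_m(e)\big).$$
These functions satisfy $H(x)\lesssim\langle x\rangle^{-1}$ and $|K(x)|\lesssim|x|$. Summation by parts gives
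$$PH=H-G,\qquad PK=K-H.\tag{14}$$
Here $P$ may be read as convolution by $\mu$ on either side, since $\mu$ commutes with every $q_m$.

Suppose $\Phi_m(x_m)\to u\ne e$. Lemma 3 and dominated convergence give $m^{1/2}H(x_m)\to\kappa g_2(u)$ and $m^{-1/2}K(x_m)\to\kappa g_3(u)$. By (3), $m(H^2+GK)(S_m)$ is bounded in $L^2$. Together with (4), this yields
$$m\,\mathbf E(H^2+GK)(S_m)\to\kappa^2\beta.\tag{15}$$

### 7.2 The variance

Let $\xi,\xi'$ be independent with law $\mu$. For a function $\varphi$ on $\mathsf G$, set
$$\square\varphi(s,z,s')=\varphi(szs')-\mathbf E\varphi(\xi zs')-\mathbf E\varphi(sz\xi')+\mathbf E\varphi(\xi z\xi').$$
For $1\le a<b\le n$, put $M_{ab}=\square K(\xi_a,S_a^{-1}S_{b-1},\xi_b)$. This variable depends only on $\xi_a,\dots,\xi_b$. It integrates to zero in $\xi_a$, and also in $\xi_b$. Hence the $M_{ab}$ are centred and pairwise orthogonal.

Write $\varphi_{i,j}=\varphi(S_i^{-1}S_j)$. By (14),
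$$M_{ab}=K_{a-1,b}-(K-H)_{a,b}-(K-H)_{a-1,b-1}+(K-2H+G)_{a,b-1}.$$
When we sum over $a<b$, the $K$ and $H$ terms telescope:
$$\sum_{a<b}M_{ab}=\sum_{1\le i\le j\le n-1}G_{i,j}+K(S_n)-\sum_{a=1}^nK(\xi_a)+\sum_{a=1}^n\big(H_{a,n}+H_{0,a-1}-2H(e)\big).$$
By (3), $\|K(S_n)\|_2\lesssim\sqrt n$ and $\|H(S_m)\|_2\lesssim(1+m)^{-1/2}$. Centring both sides therefore gives
$$\Big\|\tfrac12\overline I_{n-1}-\sum_{a<b}M_{ab}\Big\|_2\lesssim\sqrt n.\tag{16}$$

Put $\theta_m=\mathbf EM_{1,m+2}^2$. By orthogonality,
$$v_n:=\Big\|\sum_{a<b}M_{ab}\Big\|_2^2=\sum_{m=0}^{n-2}(n-1-m)\theta_m.$$
Integrating out the first increment and integrating out the last are commuting orthogonal projections. Hence
$$\theta_m=\mathbf EK^2(S_{m+2})-2\mathbf E(K-H)^2(S_{m+1})+\mathbf E(K-2H+G)^2(S_m).$$
Set $k_m=\mathbf EK^2(S_m)=O(m)$ and $r_m=\mathbf E(4KH-2H^2)(S_m)=O(1)$. Expanding the squares gives
$$\theta_m=(k_{m+2}-2k_{m+1}+k_m)+(r_{m+1}-r_m)+2\mathbf E(H^2+GK)(S_m)+\mathbf E(G^2-4GH)(S_m).$$
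The first two terms contribute $O(n)$ to $v_n$, by summation by parts. The last is $O((1+m)^{-2})$ by (3), so it also contributes $O(n)$. By (15),
$$v_n=(2\kappa^2\beta+o(1))\,n\log n.\tag{17}$$
Combining (16), (17) and Theorem 2, we obtain
$$\operatorname{Var}C_n=(8\beta\kappa^2\gamma^4+o(1))\,n\log n.$$

### 7.3 Positivity of $\beta$

Put $w(z)=\mathbf E[\square K(\xi,z,\xi')^2]$, so that $\theta_m=\sum_zp_m(z)w(z)$. Let $\varphi\ge0$ have finite support. Using the vanishing partial means of $\square K$, and then substituting $y=\xi z\xi'$, we get
$$\sum_z\mathbf E\big[(\square K\,\square\varphi)(\xi,z,\xi')\big]=\sum_z\mathbf E\big[\square K(\xi,z,\xi')\varphi(\xi z\xi')\big]=\sum_y\varphi(y)\,(\mathrm{Id}-P^2)^2K(y).\tag{18}$$
By (14), $(\mathrm{Id}-P^2)^2K=(\mathrm{Id}+P)^2G\ge G$.

For an integer $r\ge1$, take $\varphi=\psi*\psi$ with $\psi(x)=(r-|x|)_+$. This function has mass $\asymp r^{12}$ and is supported in the ball of radius $2r$. So (18) is $\gtrsim r^9$.

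On the other hand,
$$\varphi(szs')=\sum_y\psi(sy)\psi(y^{-1}zs'),$$
and $\psi$ changes by at most $1$ under multiplication by a generator on either side. Thus $|\square\varphi|\lesssim r^5$ for $s,s'\in\operatorname{supp}\mu$, and $\square\varphi$ vanishes for $|z|>4r$. Cauchy–Schwarz in (18) now gives
$$\sum_{|z|\le4r}w(z)\gtrsim r^{18}/r^{15}=r^3.\tag{19}$$

For $\langle z\rangle\le c\sqrt M$ with $c$ small, we have $\sum_{m\le M}p_m(z)\ge G(z)-CM^{-3/2}\gtrsim\langle z\rangle^{-3}$. Also $\langle z\rangle^{-3}\gtrsim\sum_{j\ge0}2^{-3j}\mathbf 1\{|z|\le4\cdot2^j\}$. Applying (19) with $r=2^j$ therefore gives $\sum_{m\le M}\theta_m\gtrsim\log M$. Hence $v_n\gtrsim n\log n$, and $\beta>0$ by (17).

### 7.4 The limit theorems

Let $N=2^j$ be large. Cut $[1,N]$ into $k=2^{l_0}$ equal blocks, where $j^6\le k<2j^6$. Let $Z_m$ be the sum of $\overline C_Q$ over the blocks $Q\subset[1,m]$. We claim that
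$$\big\|\max_{m\le N}|\overline C_m-Z_m|\big\|_3\lesssim\sqrt N\log j.\tag{20}$$

For $J\in\mathcal D_l$, put $\Delta_J=\overline C_J-\sum_{Q\subset J}\overline C_Q$. If $l\le l_0$, the dyadic decomposition stopped at generation $l_0$ gives $\|\Delta_J\|_3\lesssim l_0\sqrt{|J|}$, by (10) and Lemma 4. If $l>l_0$, then $\Delta_J=\overline C_J$, and $\|\Delta_J\|_3\lesssim j\sqrt{|J|}$ by Lemma 5.

For $m<N$, the binary expansion of $m$ writes $[1,m]$ as a union of consecutive dyadic intervals of strictly decreasing lengths. Each is the left half of its parent, and all later ones lie in the right half of that parent. Applying (8) repeatedly gives
$$\max_{m\le N}|\overline C_m-Z_m|\le\sum_l\max_{J\in\mathcal D_l}\big(|\Delta_J|+2X_J+2\mathbf EX_J\big).$$
Taking a maximum over $2^l$ variables costs at most a factor $2^{l/3}$ in $L^3$. So the right side has norm
$$\lesssim\sqrt N\sum_l2^{-l/6}\big(l_0+j\mathbf 1_{l>l_0}\big)\lesssim l_0\sqrt N.$$
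This proves (20).

The block variables $\overline C_Q$ are i.i.d., with variance $\sim\sigma^2(N/k)\log N$. By Lemma 5,
$$(N\log N)^{-3/2}\sum_Q\mathbf E|\overline C_Q|^3\lesssim j^{3/2}k^{-1/2}\le j^{-3/2}.\tag{21}$$
Thus Lyapunov's condition holds, and the invariance principle for triangular arrays applies to $Z$. Given $n$, choose $N$ with $N/2<n\le N$. Then (20) and $\mathbf EC_m=\gamma m+O(\sqrt m)$ give the functional central limit theorem.

For the iterated logarithm, cut every interval $(2^j,2^{j+1}]$ with $j$ large into blocks in the same way. The cross term between $[1,2^j]$ and any initial part of this interval is at most $2X_{[1,2^{j+1}]}$. By (20) and Lemma 4, the error arising at stage $j$ exceeds $\sqrt{j2^j}$ with probability $O(j^{-3/2}\log^3j)$, which is summable. Hence, almost surely,
$$C_n-\gamma n=\sum_{Q\subset[1,n]}\overline C_Q+O(\sqrt{n\log n}).$$
The summands are independent, and their total variance is $\sim\sigma^2n\log n$.

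We use the following case of Wittmann's theorem [Wi]. Let $\zeta_i$ be independent centred variables, and put $s_m^2=\sum_{i\le m}\mathbf E\zeta_i^2$. Suppose that $s_m\to\infty$, $s_{m+1}/s_m\to1$ and $\sum_m\mathbf E|\zeta_m|^3/s_m^3<\infty$. Then, almost surely,
$$\limsup_m\frac{\zeta_1+\dots+\zeta_m}{\sqrt{2s_m^2\log\log s_m^2}}=1.$$
By (21), these hypotheses hold for the block variables and for their negatives. This completes the proof of Theorem 1(c). ∎

## 8. Degree three

Here $\mathbb L=\mathbb R^3$ and $g(u)=\sqrt{2\pi}/|u|$. Write $\mathcal E_g(\nu)=\iint g(u-v)\,\nu(du)\nu(dv)$. We first show that weighted occupation measures suffice to compute the capacity of the Brownian path.

**Lemma 7.** Almost surely,
$$\frac1{\operatorname{cap}(B[0,1])}=\inf_w\int_0^1\!\!\int_0^1w(s)w(t)\,g(B_t-B_s)\,ds\,dt,$$
where $w$ ranges over bounded probability densities on $[0,1]$.

*Proof.* The inequality $\le$ holds by definition. For the converse, let $\lambda_D$ be the normalised occupation measure of $B$ on a dyadic interval $D$.

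By the Bessel equation, $\int_0^1|B_t|^{-1}dt=|B_1|-W_1$ for a real Brownian motion $W$. So this integral has sub-Gaussian tails. Since
$$\mathcal E_g(\lambda_{[0,1]})\le2\int_0^1\!\!\int_0^1g(B_{s+t}-B_s)\,dt\,ds,$$
Jensen's inequality shows that $\mathcal E_g(\lambda_{[0,1]})$ has sub-Gaussian tails too.

Put $\rho_j=C\sqrt{j2^{-j}}$ with $C$ large. By scaling and Borel–Cantelli, almost surely, for all large $j$ and all $D$ of length $2^{-j}$,
$$\operatorname{diam}B(D)\le\rho_j,\qquad\mathcal E_g(\lambda_D)\lesssim j/\rho_j.\tag{22}$$

Fix such a path, and let $\nu$ be a probability measure of finite energy on $B[0,1]$. Split $\nu=\sum_{|D|=2^{-j}}\nu_D$, with $\nu_D$ carried by $B(D)$. Put $\nu^{(j)}=\sum_D|\nu_D|\lambda_D$. This measure is the image under $B$ of a bounded probability density.

Fix $M\ge1$. The pairs $D,D'$ with $\operatorname{dist}(B(D),B(D'))\ge M\rho_j$ contribute at most $(1+2/M)\mathcal E_g(\nu)$ to $\mathcal E_g(\nu^{(j)})$. By Cauchy–Schwarz for the energy and (22), the remaining pairs contribute $O(ja_j)$, where
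$$a_j=\rho_j^{-1}\,(\nu\otimes\nu)\{|u-v|\le(M+2)\rho_j\}.$$
Since $\sum_{j:\rho_j\ge\rho}\rho_j^{-1}\lesssim1/\rho$, we have $\sum_ja_j\lesssim_M\mathcal E_g(\nu)<\infty$. Hence $\liminf_jja_j=0$, and
$$\liminf_j\mathcal E_g(\nu^{(j)})\le(1+2/M)\,\mathcal E_g(\nu).$$
Let $M\to\infty$ and take the infimum over $\nu$. ∎

**Proof of Theorem 1(a).** Use the coupling of Section 6. By (13), every subsequence has a further subsequence along which $F_n\to F$ in $L^1([0,1]^2)$ almost surely. We work along such a subsequence.

For every bounded probability density $w$, (6) gives $\sqrt n/C_n\le\iint w(s)w(t)F_n(s,t)\,ds\,dt$. By Lemma 7,
$$\limsup\sqrt n/C_n\le\kappa/\operatorname{cap}(B[0,1]).$$

Conversely, the normalised equilibrium measure of $S_{[1,n]}$ has energy $1/C_n$. Its images under $\Phi_n$ are tight, and every limit point is a probability measure on $B[0,1]$. By (4), and by (2) near the diagonal, for each $M$ we have
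$$\min\big(\sqrt n\,G(x,y),M\big)-\min\big(\kappa g(\Phi_n(y)-\Phi_n(x)),M\big)\to0,$$
uniformly while $\Phi_n(x)$ and $\Phi_n(y)$ stay bounded. Passing to a limit point and letting $M\to\infty$ gives
$$\liminf\sqrt n/C_n\ge\kappa/\operatorname{cap}(B[0,1]).$$
Thus $C_n/\sqrt n$ converges in probability in the coupling.

Since $G\mathsf e_A\le1$, (2) implies $C_n\lesssim1+\max_{j\le n}|S_j|$. By (3), all moments converge. The limit is almost surely positive, because the occupation measure has finite energy. It is at most a constant times $\operatorname{diam}B[0,1]$, so it is arbitrarily small with positive probability. It is therefore neither constant nor Gaussian. ∎
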